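\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vt}[1]{\boldsymbol{#1}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\ent}{\mathrm{H}}
\newcommand{\p}{\mathrm{p}}
\newcommand{\q}{\mathrm{q}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Ps}{\mathcal{P}_*}
\newcommand{\Rmi}{\mathcal{R}_{\mathrm{MI}}}
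\newcommand{\Ro}{\mathcal{R}_{\mathrm{o}}}
\newcommand{\osub}{\mathord{\sqsubset}}
\newcommand{\osup}{\mathord{\sqsupset}}
\newcommand{\Rord}{\Rmi^{(\osub,\cI)}}
\newcommand{\corner}{\vt c^{(\osub,\cI)}}
\newcommand{\mkv}{\leftrightarrow}
\newcommand{\upto}[1]{[1\,{:}\,#1]}

\title{A short proof of the multiple description CEO theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the single-letter characterization,
due to Pichler, Piantanida and Matz, of the multiple description CEO problem
under mutual information constraints. The proof covers any number of encoders.
For the converse, we fix a linear functional, read off the decoding order from
its coefficients, and sum by parts before passing to a single letter. This
removes the theory of supermodular polyhedra and the enumeration of extreme
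points from the argument. For achievability, we use a code of Li and Anantharam
whose codewords have exactly the desired joint distribution, so that typical
sets and the Markov lemma are not needed. The proof also shows that no auxiliary
alphabet has to be larger than the corresponding source alphabet.

\medskip\noindent
\emph{Keywords:} source coding; mutual information; CEO problem; multiple
descriptions.
\end{abstract}

\section{Introduction}

Data about a hidden quantity is often collected at several sites and compressed
at each of them separately. The information bottleneck \cite{Tishby} judges a
compressed description by the mutual information it retains about the hidden
quantity. Its analogue for several sites is the CEO problem \cite{BZV} under
logarithmic loss. If descriptions may be lost on the way, one also wants each of
them to be informative on its own. This leads to the \emph{multiple description}
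(MD) CEO problem.

In their paper on distributed clustering, Pichler, Piantanida and Matz
\cite[Section~7]{PPM} determined the achievable region of the MD-CEO problem for
conditionally independent observations. The answer is a convex hull of regions
indexed by a decoding order and a subset of the encoders. In this paper we prove
their theorem by a more direct route.

\subsection{Related work}

Courtade and Weissman \cite{CW} solved the CEO problem under logarithmic loss
without constraints on the individual descriptions. They derive a single-letter
outer bound and show, by a submodularity argument, that its extreme points are
dominated by achievable points. Distributed coding with both individual and
joint decoders was studied by Chen and Berger \cite{CBrobust}.

The proof in \cite[Appendices~A.3--A.5]{PPM} extends the method of \cite{CW}. It
starts from an outer bound with a constraint for each subset of encoders and
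applies the extreme point theorem for supermodular polyhedra. Five lemmas on
convex polyhedra then describe how the extreme points change as the individual
constraints are added. Achievability rests on the multiterminal code of Han and
Kobayashi \cite{HK} and on several estimates for typical sets. The problem is
also treated in Pichler's dissertation \cite{Thesis}. We know of no proof by a
different method. The recent paper \cite{Pichler26} settles a conjecture from
\cite{PPM} on binary sources, which is a separate question.

The tools we use are known. Sorting weights and summing by parts is the argument
behind Edmonds' greedy algorithm \cite{Edmonds}. Supporting hyperplanes and
successive Wyner--Ziv coding were applied to the Gaussian CEO problem in
\cite{CBsucc}, and Lagrangians were used in \cite{UAZ} to compute the
two-encoder region of \cite{CW}. Our single-letterization conditions on all
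other letters of the hidden source, as in \cite{CW,PPM}. Bounding alphabets for
one linear functional at a time is also an established technique; see
\cite{WW,Jana,Nair} and \cite[Appendix~A.2]{PPM}. Lemma~\ref{lem:code} is the
one-shot Wyner--Ziv code of Li and Anantharam \cite{LA}, which builds on
\cite{LE}; we prove it in the finite-alphabet form with exponential random
variables (cf.\ \cite{Watanabe}). The use of \eqref{eq:drop} to bound the
relevance of a message that cannot be decoded comes from \cite{PPM}.

\subsection{Contributions}

The new element is the way these tools are combined.
\begin{itemize}
\item We choose the decoding order \emph{before} single-letterizing. In that
order, a linear functional of an achievable point is bounded by an expression
whose terms all have the right sign for single-letterization. The result is the
value of the same functional at a point of the inner bound
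(Lemma~\ref{lem:outer}). No intermediate polyhedron appears.
\item We obtain all relevance constraints, joint and individual, from a single
point-to-point coding lemma by two short chains of inequalities
(Lemma~\ref{lem:inner}).
\item We get the bounds $|\cU_j|\le|\cX_j|$ for the convex hull, and hence its
closedness, as part of the converse. The bound used for closedness in \cite{PPM}
is $|\cX_j|+4^J$, which holds there for each constituent region separately.
\end{itemize}
We invoke no coding theorem and no result of \cite{PPM}. Beyond the basic
properties of entropy \cite[Chapter~2]{CT}, we use the law of large numbers and
three textbook facts on convexity. A closed convex set is an intersection of
half-spaces. A compact subset of $\mathbb R^d$ has a compact convex hull. A
feasible, bounded linear program in non-negative variables with $m$ equality
constraints has an optimal solution with at most $m$ non-zero entries.

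\subsection{Notation and conventions}

We follow the notation of \cite{PPM} where possible. All sources and auxiliary
variables have finite alphabets, and logarithms are natural. We write
$\upto{k}=\{1,\dots,k\}$, $\cJ=\upto{J}$ and $U_\cA=(U_j)_{j\in\cA}$, where
$U_\varnothing$ is a constant. Bold random variables are blocks of length $n$.
The $i$th letters of $\vt Y$ and $\vt X_j$ are $Y_i$ and $X_{j,i}$, and the
subscript $\setminus i$ deletes the $i}$th letter. Markov chains are written
$T\mkv X\mkv U$. For a total order $\osub$ on $\cJ$, the set of elements
strictly above $j$ is $\osup j$. A bar denotes closure and $\conv$ the convex
hull.

\section{Problem statement}

Let the observations $X_1,\dots,X_J$ be conditionally independent given $Y$.
Equivalently, $X_j\mkv Y\mkv X_{\cJ\setminus j}$ for all $j$. The block
$(\vt X_\cJ,\vt Y)$ consists of $n$ independent copies of $(X_\cJ,Y)$.

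\begin{definition}\label{def:ach}
The set $\Rmi\subseteq\mathbb R^{2J+1}$ of \emph{achievable} points contains
$(\nu_0,\nu_\cJ,R_\cJ)$ if there are a block length $n$ and functions $f_j$ on
$\cX_j^n$, each with at most $\mathrm e^{nR_j}$ values, such that the messages
$W_j=f_j(\vt X_j)$ satisfy
\[
 \I(W_\cJ;\vt Y)\ge n\nu_0
 \qquad\text{and}\qquad
 \I(W_j;\vt Y)\ge n\nu_j\quad(j\in\cJ).
\]
\end{definition}

Let $\Ps$ be the set of tuples $U_\cJ$ obtained from independent test channels,
that is, with $\p(u_\cJ|x_\cJ,y)=\prod_j\p(u_j|x_j)$.

\begin{definition}\label{def:region}
Given a total order $\osub$ on $\cJ$ and $\cI\subseteq\cJ$, the region $\Rord$
consists of the points for which some $U_\cJ\in\Ps$ satisfies
$\nu_0\le\I(U_\cJ;Y)$ and
\begin{align*}
 R_j&\ge\I(U_j;X_j|U_{\osup j}) &&(j\in\cJ), &
 R_j&\ge\I(U_j;X_j) &&(j\in\cI),\\
 \nu_j&\le\I(U_j;Y) &&(j\in\cJ), &
 \nu_j&\le\I(U_j;Y|U_{\osup j}) &&(j\notin\cI).
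\end{align*}
\end{definition}

\begin{theorem}[Pichler, Piantanida and Matz]\label{thm:main}
With the union taken over all total orders on $\cJ$ and all $\cI\subseteq\cJ$,
\[
 \overline{\Rmi}=\conv\Big(\bigcup_{\osub,\cI}\Rord\Big).
\]
\end{theorem}

\begin{remark}\label{rem:convex}
Let $\cO=\{(\nu_0,\nu_\cJ,R_\cJ):\nu_0\le0,\ \nu_\cJ\le\vt 0,\ R_\cJ\ge\vt 0\}$.
Clearly $\overline{\Rmi}+\cO=\overline{\Rmi}$. Running codes on disjoint blocks
adds their mutual informations and the logarithms of their sizes. Thus $\Rmi$ is
closed under rational convex combinations, and $\overline{\Rmi}$ is convex.
\end{remark}

\section{Bounds on the achievable region}

Let $U_\cJ\in\Ps$ and $j\notin\cB\subseteq\cJ$. The Markov chains
$(U_j,X_j)\mkv Y\mkv U_\cB$ and $U_j\mkv X_j\mkv(Y,U_\cB)$ give
\begin{align}
 \I(U_j;Y|U_\cB)&\le\I(U_j;Y,U_\cB)=\I(U_j;Y),\label{eq:drop}\\
 \I(U_j;X_j|U_\cB)&=\I(U_j;X_j,Y|U_\cB)
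   =\I(U_j;Y|U_\cB)+\I(U_j;X_j|Y).\label{eq:split}
\end{align}
The blocks $\vt X_j$ are conditionally independent given $\vt Y$, so both
relations also hold for outputs of independent channels acting on these blocks.

Given $(\osub,\cI)$, put $\cB_j=\varnothing$ for $j\in\cI$ and $\cB_j=\osup j$
for $j\notin\cI$. Define the \emph{corner point} $\corner(U_\cJ)$ by
\begin{equation}\label{eq:corner}
 \nu_0=\I(U_\cJ;Y),\qquad
 \nu_j=\I(U_j;Y|U_{\cB_j}),\qquad
 R_j=\I(U_j;X_j|U_{\cB_j}).
\end{equation}
By \eqref{eq:drop} and \eqref{eq:split}, conditioning on $U_{\osup j}$ increases
neither $\I(U_j;Y)$ nor $\I(U_j;X_j)$. Definition~\ref{def:region} therefore
says that
\begin{equation}\label{eq:region}
 \Rord=\big\{\corner(U_\cJ):U_\cJ\in\Ps\big\}+\cO.
\end{equation}

Let $\cC$ be the set of corner points, over all $(\osub,\cI)$, of tuples with
$|\cU_j|\le|\cX_j|$ for every $j$. It is a finite union of continuous images of
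a compact set of channels, and hence compact. Consequently
\[
 \Ro=\conv(\cC)+\cO
\]
is closed and convex. The following two bounds are proved in
Appendices~\ref{app:inner} and~\ref{app:outer}.

\begin{lemma}\label{lem:inner}
Every corner point lies in $\overline{\Rmi}$.
\end{lemma}

\begin{lemma}\label{lem:outer}
We have $\Rmi\subseteq\Ro$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have
\[
 \overline{\Rmi}\subseteq\Ro
 \subseteq\conv\Big(\bigcup_{\osub,\cI}\Rord\Big)
 \subseteq\overline{\Rmi}.
\]
The first inclusion is Lemma~\ref{lem:outer}, as $\Ro$ is closed. The second
follows from \eqref{eq:region}. The third follows from \eqref{eq:region},
Lemma~\ref{lem:inner} and Remark~\ref{rem:convex}.
\end{proof}

\begin{remark}
All three sets coincide, so the convex hull in Theorem~\ref{thm:main} is
unchanged by the restrictions $|\cU_j|\le|\cX_j|$.
\end{remark}

\section{Summary and discussion}

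We proved the MD-CEO theorem by comparing codes directly with corner points. The
converse also explains the shape of the region. Suppose that joint relevance
earns $\lambda_0$ per nat, while encoder $j$ earns $\lambda_j$ per nat of
individual relevance and pays $\mu_j$ per nat of rate. Its net price
$w_j=\mu_j-\lambda_j$ determines its role. If $w_j\le0$, it sends a codeword that
can be decoded alone; these encoders form $\cI$. If $0<w_j\le\lambda_0$, it uses
the codewords of the cheaper encoders as side information at the decoder. If
$w_j>\lambda_0$, it stays silent.

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:inner}}\label{app:inner}

We first construct the code used by each encoder.

\begin{lemma}[cf.\ \cite{LA}]\label{lem:code}
Let $T\mkv X\mkv U$ and $R>\I(U;X|T)$, and let $(\vt T,\vt X)$ consist of $n$
independent copies of $(T,X)$. There are a finite-valued random variable $S$,
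independent of $(\vt T,\vt X)$, and functions $\vt V\in\cU^n$ and
$W\in\upto{\lfloor\mathrm e^{nR}\rfloor}$ of $(\vt X,S)$ such that
\[
 \Prob\{\vt V=\vt u\,|\,\vt X=\vt x\}=\prod_{i=1}^n\p(u_i|x_i)
 \qquad\text{and}\qquad
 \ent(\vt V|W,S,\vt T)=o(n).
\]
\end{lemma}

\begin{proof}
Put $M=\lfloor\mathrm e^{nR}\rfloor$, and write $\p(\vt u|\vt x)$ and
$\p(\vt u|\vt t)$ for the product channels. Independently of $(\vt T,\vt X)$,
draw independent exponential variables $E_{\vt u,m}$ of mean one, indexed by
$\cU^n\times\upto{M}$. Define the encoder and the decoder by
\[
 (\vt V,W)=\operatorname*{arg\,min}_{\vt u,m}\frac{E_{\vt u,m}}{\p(\vt u|\vt X)},
 \qquad
 \hat{\vt V}=\operatorname*{arg\,min}_{\vt u}\frac{E_{\vt u,W}}{\p(\vt u|\vt T)},
\]
where division by zero gives $\infty$. The minimizers are almost surely unique.
Let $S$ be the resulting pair of encoding and decoding maps. These are maps
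between finite sets, so $S$ takes finitely many values.

Fix $(\vt t,\vt x,\vt u)$ of positive probability under the i.i.d.\ law of
$(T,X,U)$, and fix $m$. For constants $\gamma_{\vt u',m'}\ge0$ with
$\gamma_{\vt u,m}=1$, conditioning on $E_{\vt u,m}=s$ gives
\begin{equation}\label{eq:race}
 \Prob\big\{E_{\vt u',m'}\ge\gamma_{\vt u',m'}E_{\vt u,m}
   \text{ for all }\vt u',m'\big\}
 =\int_0^\infty\mathrm e^{-s\sum\gamma}\,\mathrm ds=\frac1{\sum\gamma}.
\end{equation}
The event that the encoder maps $\vt x$ to $(\vt u,m)$ has this form, with
coefficients $\p(\vt u'|\vt x)/\p(\vt u|\vt x)$. They sum to
$M/\p(\vt u|\vt x)$. The event therefore has probability $\p(\vt u|\vt x)/M$,
and summing over $m$ proves the first claim.

The event that the decoder maps $(m,\vt t)$ to $\vt u$ also has this form, with
coefficients $\p(\vt u'|\vt t)/\p(\vt u|\vt t)$ for $m'=m$ and zero otherwise.
They sum to $1/\p(\vt u|\vt t)$. The intersection of the two events corresponds
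to the pointwise maximum of their coefficients. By \eqref{eq:race}, it has
probability at least $\big(M/\p(\vt u|\vt x)+1/\p(\vt u|\vt t)\big)^{-1}$.
Summing over $(\vt u,m)$ and averaging over $(\vt t,\vt x)$, we obtain
\[
 \Prob\{\hat{\vt V}=\vt V\}\ge
 \mathbb E\bigg[\Big(1+\frac{\p(\vt V|\vt X)}{M\,\p(\vt V|\vt T)}\Big)^{-1}\bigg].
\]
By the first claim, $(\vt T,\vt X,\vt V)$ is i.i.d. Hence
$\frac1n\log\big(\p(\vt V|\vt X)/\p(\vt V|\vt T)\big)$ converges in probability
to $\ent(U|T)-\ent(U|X)=\I(U;X|T)<R$, and the expectation tends to one. Since
$\hat{\vt V}$ is a function of $(W,S,\vt T)$, Fano's inequality gives the second
claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inner}]
Let $(\nu_0,\nu_\cJ,R_\cJ)=\corner(U_\cJ)$ and $\delta>0$. For each $j$, apply
Lemma~\ref{lem:code} to $U_{\cB_j}\mkv X_j\mkv U_j$ at rate $R_j+\delta$. Take
$S_1,\dots,S_J$ independent of each other and of the sources, and let
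$(\vt V_j,W_j)$ be the output of the $j$th code on $\vt X_j$. Then
$(\vt V_\cJ,\vt X_\cJ,\vt Y)$ is distributed exactly as $n$ independent copies
of $(U_\cJ,X_\cJ,Y)$. Since $j\notin\cB_j$, the pair $(\vt V_{\cB_j},\vt X_j)$
is independent of $S_j$, so it can play the role of $(\vt T,\vt X)$. With
$Z_j=(W_j,S_j)$, we obtain
\[
 \ent(\vt V_j|Z_j,\vt V_{\cB_j})=o(n).
\]
As $\cB_j\subseteq\osup j$, the chain rule along $\osub$ gives
$\ent(\vt V_\cJ|Z_\cJ)=o(n)$. Therefore
\begin{align*}
 \I(Z_\cJ;\vt Y)&\ge\I(\vt V_\cJ;\vt Y)-\ent(\vt V_\cJ|Z_\cJ)=n\nu_0-o(n),\\
 \I(Z_j;\vt Y)&\ge\I(Z_j;\vt Y|\vt V_{\cB_j})
  \ge\I(\vt V_j;\vt Y|\vt V_{\cB_j})-\ent(\vt V_j|Z_j,\vt V_{\cB_j})
  =n\nu_j-o(n),
\end{align*}
where the second line begins with \eqref{eq:drop} for blocks.

By independence, $\I(Z_\cA;\vt Y)=\I(W_\cA;\vt Y|S_\cJ)$ for every
$\cA\subseteq\cJ$. Each value of $S_\cJ$ defines a deterministic code with rates
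$R_j+\delta$. Thus the point with coordinates $\frac1n\I(Z_\cJ;\vt Y)$,
$\frac1n\I(Z_j;\vt Y)$ and $R_j+\delta$ is a convex combination of achievable
points. Apply Remark~\ref{rem:convex}, and let $n\to\infty$ and then
$\delta\to0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:outer}}\label{app:outer}

We first single-letterize expressions whose coefficients have the right signs.

\begin{lemma}\label{lem:single}
For constants $\alpha_\cA\ge0$ and $\beta_j\ge0$, let
\[
 \Phi(U_\cJ)=\sum_{\cA\subseteq\cJ}\alpha_\cA\,\I(U_\cA;Y)
   -\sum_{j\in\cJ}\beta_j\,\I(U_j;X_j|Y),
\]
and let $\Phi^*$ be its maximum over the tuples in $\Ps$ with
$|\cU_j|\le|\cX_j|$ for all $j$. For messages $W_j=f_j(\vt X_j)$, let
$\Phi_n(W_\cJ)$ be the same expression evaluated at $(W_\cJ,\vt X_\cJ,\vt Y)$.
Then $\Phi_n(W_\cJ)\le n\Phi^*$.
\end{lemma}

\begin{proof}
We first show that $\Phi\le\Phi^*$ on all of $\Ps$. Fix $j$, the other channels,
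and the posteriors $\p(x_j|u_j)$. Replace the distribution of $U_j$ by any
$\q\ge0$ satisfying the $|\cX_j|$ equations
$\sum_{u_j}\q(u_j)\p(x_j|u_j)=\p(x_j)$. Such a $\q$ sums to one and defines a
new test channel. The law of $(X_\cJ,Y,U_{\cJ\setminus j})$ does not depend on
$\q$, and neither does its conditional law given $U_j=u_j$. Hence each term of
$\Phi$ is either independent of $\q$ or equal to a constant plus a $\q$-average
of fixed conditional entropies. Maximizing $\Phi$ over $\q$ is thus a linear
program, and some maximizer has at most $|\cX_j|$ non-zero entries. Doing this
for each $j$ in turn proves the claim.

The letters $Y_i$ are independent, and the letters $X_{j,i}$ are independent
given $\vt Y$. Therefore
\begin{align*}
 \I(W_\cA;\vt Y)&=\sum_i\I(W_\cA;Y_i|Y_1,\dots,Y_{i-1})
   \le\sum_i\I(W_\cA;Y_i|\vt Y_{\setminus i}),\\
 \I(W_j;\vt X_j|\vt Y)&=\sum_i\ent(X_{j,i}|\vt Y)-\ent(\vt X_j|W_j,\vt Y)
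   \ge\sum_i\I(W_j;X_{j,i}|Y_i,\vt Y_{\setminus i}).
\end{align*}
Given any value of $\vt Y_{\setminus i}$, the $J$ strings
$\vt X_{j,\setminus i}$ are independent of each other and of $(X_{\cJ,i},Y_i)$,
which still has the source distribution. Under this conditioning, the messages
$W_j$ are outputs of independent test channels with inputs $X_{j,i}$; the string
$\vt X_{j,\setminus i}$ is the noise of the $j$th channel. After we multiply the
two displayed bounds by $\alpha_\cA$ and $-\beta_j$ and add, the contribution of
each $i$ is thus an average of values of $\Phi$ on $\Ps$. It is at most
$\Phi^*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:outer}]
Let $\vt a=(\nu_0,\nu_\cJ,R_\cJ)$ be achieved by messages $W_\cJ$. The set $\Ro$
is closed and convex, and $\Ro+\cO=\Ro$. It therefore suffices to show
$L(\vt a)\le\max_\cC L$ for every linear functional
\[
 L(\nu_0,\nu_\cJ,R_\cJ)=\lambda_0\nu_0+\sum_{j\in\cJ}(\lambda_j\nu_j-\mu_jR_j),
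 \qquad\lambda_0,\lambda_j,\mu_j\ge0.
\]
Put $w_j=\mu_j-\lambda_j$, and relabel the encoders so that
$w_1\le\dots\le w_J$. Choose the order with $\osup j=\upto{j-1}$ and the set
$\cI=\{j:w_j\le0\}$. Let $K$ be the number of $j$ with $w_j\le\lambda_0$, and
define
\begin{equation}\label{eq:phi}
 \Phi(U_\cJ)=\lambda_0\,\I(U_{\upto{K}};Y)
  -\sum_{j\le K}\Big(w_j\,\I(U_j;Y|U_{\cB_j})+\mu_j\,\I(U_j;X_j|Y)\Big).
\end{equation}

Set $v_j=\max\{w_j,0\}$ for $j\le K$ and $v_{K+1}=\lambda_0$. We substitute
$\I(U_j;Y|U_{\cB_j})=\I(U_{\upto{j}};Y)-\I(U_{\upto{j-1}};Y)$ for $j\notin\cI$
and sum by parts to get
\[
 \Phi(U_\cJ)=\sum_{j\le K}\Big((v_{j+1}-v_j)\,\I(U_{\upto{j}};Y)
   +(v_j-w_j)\,\I(U_j;Y)-\mu_j\,\I(U_j;X_j|Y)\Big).
\]
Since $v_{j+1}\ge v_j\ge w_j$, Lemma~\ref{lem:single} applies to $\Phi$. This
identity uses only the chain rule, so it holds for $\Phi_n$ as well. Moreover,
by \eqref{eq:split} and \eqref{eq:corner}, $\Phi(U_\cJ)$ is the value of $L$ at
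the corner point obtained after replacing $U_{K+1},\dots,U_J$ by constants.
Hence
\begin{equation}\label{eq:bound}
 \tfrac1n\Phi_n(W_\cJ)\le\Phi^*\le\max_\cC L.
\end{equation}

It remains to show $nL(\vt a)\le\Phi_n(W_\cJ)$. We have
$n\nu_j\le\I(W_j;\vt Y)$ and
$nR_j\ge\ent(W_j)=\I(W_j;\vt Y)+\I(W_j;\vt X_j|\vt Y)$. In particular,
$R_j\ge\max\{\nu_j,0\}$. Also $-w_j\,\I(W_j;\vt Y)\le
-w_j\,\I(W_j;\vt Y|W_{\cB_j})$, because either $\cB_j=\varnothing$, or $w_j>0$
and \eqref{eq:drop} applies. Thus
\begin{align*}
 n(\lambda_j\nu_j-\mu_jR_j)
  &\le-w_j\,\I(W_j;\vt Y|W_{\cB_j})-\mu_j\,\I(W_j;\vt X_j|\vt Y) &&(j\le K),\\
 n(\lambda_j\nu_j-\mu_jR_j)
  &\le-nw_jR_j\le-n\lambda_0R_j &&(j>K),\\
 n\lambda_0\nu_0
  &\le\lambda_0\,\I(W_{\upto{K}};\vt Y)+n\lambda_0\sum_{j>K}R_j,
\end{align*}
where the last line uses
$\I(W_\cJ;\vt Y)\le\I(W_{\upto{K}};\vt Y)+\sum_{j>K}\ent(W_j)$. Adding these
inequalities and comparing with \eqref{eq:phi} gives
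$nL(\vt a)\le\Phi_n(W_\cJ)$. Together with \eqref{eq:bound}, this completes the
proof.
\end{proof}

\end{document}
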